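\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{dichotomy}{Width dichotomy}
\newcommand{\defhead}[1]{\par\medskip\noindent\textbf{#1.}\ }

\title{A Short Proof of the Width Dichotomy in Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The report width of a matching mechanism is the number of objects that an agent may be forced to list in order to receive one of them. P\'apai (2026) proved a \emph{width dichotomy}: in six structural classes of mechanisms, and for the familiar mechanisms behind them, width is one or unbounded. The difficult case is that of Positional DA-TC mechanisms, which improve on Deferred Acceptance by trading.

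We give a short, self-contained proof of the dichotomy. The difficult case rests on a ladder-shaped market in which giving one agent her target determines everyone else's assignment. The same market handles EADA and DA-TTC directly from their definitions. It also raises the lower bound on width from about a third of the objects to more than half, and the new bound is exact for DA-TTC.
\end{abstract}

\section{Introduction}

How long a list must a student submit to reach a school that is within her reach? Under Deferred Acceptance (DA), one entry is enough. Under Efficiency-Adjusted Deferred Acceptance (EADA), no fixed number of entries is enough. P\'apai (2026) showed that these two extremes are typical. Strategyproof, Stable Monotone Priority and Fixed Rank Welfare mechanisms have report width one. Positional DA-TC, Stable Reverse Priority and Reported Rank Welfare mechanisms have unbounded width. She calls this the \emph{width dichotomy}.

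Most of the work in her proof concerns Positional DA-TC mechanisms (her Theorem~4 and Appendix~B.3). She builds a chain of three-object blocks and computes the DA matching for every pattern of active blocks. She then tracks a closed set of agents through the trading stage. For rules that select among claimants by priority, she separates two cases, one of which needs a backward induction over three-agent cycles. EADA and DA-TTC are reached through two further equivalence proofs, one relying on the Top Priority procedure of Dur, Gitmez, and Y{\i}lmaz (2019).

We replace these steps by three observations.
\begin{enumerate}
\item In a suitable market, the \emph{ladder}, the final matching is forced once the designated agent receives her target. To defeat a short report, it is enough to find one other agent who obtains her first choice when she should not.
\item The market may depend on the mechanism. One unmatched agent with second priority everywhere fixes the DA matching, and the lower priorities are then free to be fitted to the position rule. Every priority-based rule then performs the same sequence of two-agent swaps.
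\item EADA and DA-TTC can be run by hand on the ladder, so no equivalence result is needed.
\end{enumerate}
The shorter argument also proves more. It forces a list of length $n+1$ with $2n$ objects, where the original construction uses $3n-1$. It also allows each object to have its own position rule, a case to which, as P\'apai remarks, her proof does not directly extend.

The concepts and the dichotomy are P\'apai's, and hers is the only earlier proof we know. From it we keep the idea of linking rejection cycles that the designated agent must set off, and the idea of reordering reports to suit a preference-based rule. Her arguments for the other five classes are already short. We include condensed versions for completeness and claim no new idea in them. An interrupter who gains nothing while blocking the trades of others is familiar from Kesten (2010). Lemma~\ref{lem:cycle} is standard; see Erdil and Ergin (2008), Tang and Yu (2014), and the summary in Ortega et al.\ (2025).

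Section~\ref{sec:model} fixes notation and Section~\ref{sec:one} treats width one. Section~\ref{sec:unb} treats unbounded width, with the new argument in Sections~\ref{sec:ladder}--\ref{sec:eada}. Section~\ref{sec:dich} assembles the dichotomy and Section~\ref{sec:conc} concludes. The Appendix, which the dichotomy does not use, shows that the bound is exact for DA-TTC.

\section{Model}\label{sec:model}

A market has finitely many agents and $m$ objects. Object $c$ has a positive capacity and a strict priority order $\succ_c$ over agents. A report $R_i$ is an ordered list of objects. Listed objects are preferred to the outside option $\emptyset$, which is preferred to unlisted ones. Reports and priorities are written best first, and dots at the end of a priority order stand for the other agents in any order. We write $U_i(c;R_i)$ for the set of objects listed above $c$.

A matching $\mu$ gives each agent $i$ an object or $\emptyset$, denoted $\mu_i$, within capacities. It is \emph{individually rational} if nobody receives an unlisted object. It is \emph{non-wasteful} if every object that some agent prefers to her assignment is full. It is \emph{stable} if it has both properties and no agent prefers an object held by someone of lower priority. A \emph{Pareto improvement} helps some agent and harms none, and a matching that admits none is \emph{Pareto efficient}.

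A mechanism $\varphi$ selects a matching $\varphi(R)$ in every market at every report profile $R$. It is \emph{strategyproof} if misreporting never helps. It \emph{weakly dominates} another mechanism if no agent is ever worse off under it, and \emph{Pareto-improves} that mechanism if, in addition, some agent is sometimes better off.

In each step of DA, every agent who is not being held applies to the next object on her list, if any. Each object holds its highest-priority applicants so far, up to capacity, and rejects the others. The outcome is stable (Gale and Shapley, 1962). We also use the rural hospitals theorem: for given reports and priorities, the same agents are matched in all stable matchings (Roth, 1986).

\defhead{Singleton-attainability (SA)} Object $c$ is \emph{attainable} for $i$ at $R_{-i}$ if $\varphi_i(R_i,R_{-i})=c$ for some $R_i$. The mechanism is SA if the report $(c)$ always attains such an object.

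\defhead{Report width} Take the length of a shortest report attaining $c$, and maximize it over markets with $m$ objects, agents $i$, profiles $R_{-i}$ and attainable objects $c$. The result, taken to be at least one, is $k_m(\varphi)$. The \emph{width} of $\varphi$ is $\sup_m k_m(\varphi)$, and it is \emph{maximal} if $k_m(\varphi)=m$ for all $m$. An SA mechanism has width one.

\section{What gives width one?}\label{sec:one}

Throughout this section, let $\mu=\varphi(R)$ give object $c$ to agent $i$, and let $R'=((c),R_{-i})$. To prove SA we must show that $\varphi_i(R')=c$.

\begin{proposition}[Strategyproofness]\label{prop:sp}
Strategyproof mechanisms are SA.
\end{proposition}

\begin{proof}
If $\varphi_i(R')\ne c$, an agent with preference $(c)$ gains by reporting $R_i$.
\end{proof}

\subsection{Stable Monotone Priority mechanisms}

A \emph{priority rule} $\Gamma$ specifies strict priorities $\Gamma(R)$ for each profile $R$. It is \emph{independent} if an agent's report never affects the comparison of two other agents. It is \emph{monotone} if an agent who changes her report, keeping $c$ listed and adding nothing to $U_i(c;R_i)$, stays ahead of everyone she was ahead of at $c$.

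\defhead{Structural Class: Stable Monotone Priority} For some independent and monotone $\Gamma$, each $\varphi(R)$ is stable under $\Gamma(R)$.

\begin{theorem}[Stable Monotone Priority]\label{thm:smp}
These mechanisms are SA.
\end{theorem}

\begin{proof}
At $R'$, the matching $\mu$ is individually rational and gives $i$ her first choice. If $j\ne i$ prefers $d$ to $\mu_j$, then $d$ is full and its holders are ahead of $j$ under $\Gamma(R)$. They stay ahead under $\Gamma(R')$, by monotonicity for $i$ and by independence for the rest. So $\mu$ is stable at $R'$ under $\Gamma(R')$. By the rural hospitals theorem $\varphi(R')$ matches $i$, necessarily to $c$.
\end{proof}

\subsection{Fixed Rank Welfare mechanisms}

The \emph{rank list} of an individually rational matching records the position of each agent's assignment in her report. An unmatched agent has rank $m+1$ under the \emph{fixed} convention, and one more than the length of her report under the \emph{reported} convention.

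Let $N_r(u)$ count the entries of a rank list $u$ that are at most $r$. Then $u$ \emph{rank-dominates} $v$ if $N_r(u)\ge N_r(v)$ for all $r$; equivalently, $u\le v$ after both are sorted. Call a complete and transitive ordering of rank lists \emph{admissible} if in this situation it ranks $u$ weakly above $v$, and strictly above when $u$ also has fewer entries equal to $m+1$.

\defhead{Structural Class: Fixed Rank Welfare} The mechanism maximizes an admissible ordering of fixed rank lists over individually rational matchings. Ties are broken by a report-independent strict order of matchings.

\begin{theorem}[Fixed Rank Welfare]\label{thm:frw}
These mechanisms are SA.
\end{theorem}

\begin{proof}
Otherwise $\nu=\varphi(R')$ leaves $i$ unmatched. Then $\mu$ and $\nu$ are individually rational at both profiles. Passing from $R$ to $R'$ leaves the rank list of $\nu$ unchanged and weakly improves that of $\mu$. Since $\mu$ beats $\nu$ at $R$, by welfare or by the tie-break, it also beats $\nu$ at $R'$, a contradiction.
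\end{proof}

\section{What makes width unbounded?}\label{sec:unb}

\subsection{Pareto improvements}

The \emph{improvement graph} $G(\mu)$ has the agents matched by $\mu$ as vertices. It has an edge $j\to h$ when $j$ strictly prefers $\mu_h$ to $\mu_j$, and we then say that $j$ \emph{claims} $\mu_h$.

\begin{lemma}[Improvement cycles]\label{lem:cycle}
Let $\nu$ be a Pareto improvement over an individually rational, non-wasteful matching $\mu$. Then $G(\mu)$ has a cycle, and agents unmatched in $\mu$ are unmatched in $\nu$.
\end{lemma}

\begin{proof}
Call $j$ a mover if $\nu_j\ne\mu_j$. Every mover enters an object that is full in $\mu$, so each object loses at least as many movers as it gains. Summing over objects shows that every mover leaves an object. Each mover has an edge to a mover who leaves the object she enters, and following these edges yields a cycle.
\end{proof}

The second conclusion is the counting step of P\'apai's Theorem~3, which follows at once.

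\begin{corollary}[Improvements over strategyproof mechanisms]
If $\psi$ Pareto-improves a strategyproof, individually rational and non-wasteful mechanism $\varphi$, then $\psi$ is not SA.
\end{corollary}

\begin{proof}
Let $i$ strictly prefer $c=\psi_i(R)$ to $\varphi_i(R)$. At $((c),R_{-i})$, strategyproofness and individual rationality force $\varphi$ to leave $i$ unmatched. By Lemma~\ref{lem:cycle}, so does $\psi$.
\end{proof}

\subsection{The ladder}\label{sec:ladder}

Fix $n\ge1$. The \emph{ladder} has $2n$ unit-capacity objects $x_0,\dots,x_n,z_1,\dots,z_{n-1}$ and $2n+1$ agents $i,p_1,\dots,p_n,b_0,\dots,b_{n-1}$. Agent $i$'s target is $x_n$. The other agents' reports and the priorities are as follows, where $0<t<n$:
\[
\begin{array}{l@{\qquad\qquad}l}
R_{b_0}=(x_0) & {\succ_{x_0}}=(i,b_0,\dots)\\
R_{b_t}=(x_t,z_t) & {\succ_{z_t}}=(b_t,p_t,\dots)\\
R_{p_t}=(x_{t-1},z_t,x_t) & {\succ_{x_t}}=(p_t,i,b_t,\dots)\\
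R_{p_n}=(x_{n-1},x_n) & {\succ_{x_n}}=(p_n,\dots).
\end{array}
\]
Call the top-priority agent of an object its \emph{owner}. Every agent except $b_0$ owns one object, and DA matches any owner who lists her own object. Let $\omega$ be the matching that gives each object to its owner.

\begin{lemma}[Ladder]\label{lem:ladder}
Let $\varphi$ weakly dominate DA. Allow each $p_t$ with $t<n$ to list her first two objects in either order.
\begin{enumerate}
\item[(a)] If $\varphi$ gives $x_n$ to $i$, it gives $x_t$ to $p_{t+1}$ for all $0\le t<n$. This holds also for any other report of $b_0$ and any other priorities with the same owners.
\item[(b)] If $\varphi$ gives $x_n$ to $i$, then $i$ lists all of $x_0,\dots,x_n$.
\item[(c)] If $i$ lists exactly $x_0,\dots,x_n$, with $x_0$ last, then DA selects $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every owner other than $i$ receives a listed object under DA, hence under $\varphi$. If $i$ receives $x_n$, then $p_n$ must receive $x_{n-1}$. If $p_{t+1}$ receives $x_t$ with $t>0$, then $b_t$ must receive $z_t$, so $p_t$ must receive $x_{t-1}$.

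(b) She lists $x_n$ by individual rationality. Suppose she omits $x_t$ with $t<n$. Then $x_t$ never rejects $b_t$ in DA. For $t=0$, only $i$ has higher priority. For $t>0$, such a rejection requires that $p_t$ apply to $x_t$. Before that, $z_t$ must reject $p_t$, which requires that $b_t$ apply to $z_t$, and so that $x_t$ have already rejected her. Thus $b_t$ receives her first choice $x_t$ under DA, hence under $\varphi$, contrary to (a).

(c) All $2n$ owners are matched, so $b_0$ is not, and stability gives $x_0$ to $i$. She prefers each $x_t$ with $t>0$, so stability gives it to $p_t$. Then each $b_t$ with $t>0$ receives $z_t$.
\end{proof}

\subsection{Positional DA-TC mechanisms}

A \emph{position rule} is a function $f$ on the positive integers with $f(s)\in\{1,\dots,s\}$. From an ordered set of $s$ alternatives it selects the one in position $f(s)$.

\defhead{Structural Class: Positional DA-TC} Fix a position rule and one of the two orientations below. The agents matched by DA trade their copies in rounds. A round first \emph{settles} (removes, with her current copy) each agent who lies on no cycle of the improvement graph among the remaining agents. If nobody remains, the procedure stops. Otherwise claims are selected among those who remain.
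\begin{itemize}
\item \emph{Claimant-positional:} each agent applies $f$ to the distinct objects she claims, ordered by her report, and points to the highest-priority holder of the selected object.
\item \emph{Holder-positional:} for each holder, $f$ is applied to the claimants of her object, ordered by its priority, and the selected claimant points to her.
\end{itemize}
All cycles of selected claims are executed, each participant receiving the copy of the next agent on her cycle, and a new round begins.

\begin{theorem}[Positional DA-TC]\label{thm:pos}
Each such mechanism $\varphi$ is Pareto efficient, Pareto-improves DA, and satisfies $k_{2n}(\varphi)\ge n+1$ for all $n\ge1$.
\end{theorem}

\begin{proof}
\emph{Welfare.} After settlement every remaining agent lies on a cycle, so the selected claims have out-degree one everywhere or in-degree one everywhere. They therefore contain a cycle, and their cycles are disjoint. Every trade helps its participants and harms nobody. Hence the procedure ends and $\varphi$ weakly dominates DA.

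Consider the improvement graph on all matched agents, settled or not. Let $j\to h$ be an edge after a round, and let $h'$ be the agent who held $h$'s copy before the round. Then $j\to h'$ was an edge, and either $h'=h$ or the two lay on a common executed cycle. So $h$ was already reachable from $j$. It follows that an agent who is on no cycle stays on no cycle, and by induction on rounds no cycle ever contains a settled agent. The final graph is thus acyclic. The final matching is individually rational and non-wasteful, because it uses the same copies as DA and harms nobody. By Lemma~\ref{lem:cycle} it is Pareto efficient.

For each orientation we now give a version of the ladder in which $i$ can trade from $x_0$ to $x_n$, but attains $x_n$ only by listing all of $x_0,\dots,x_n$. This proves both the width bound and that the improvement over DA is sometimes strict.

\medskip\noindent\emph{Claimant-positional rules.} Let each $p_t$ with $t<n$ order her first two objects so that $x_{t-1}$ is in position $f(2)$. By Lemma~\ref{lem:ladder}(b), we need only show that $x_n$ is attainable.

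Let $i$ list $x_1,\dots,x_n$ with $x_n$ in position $f(n)$, followed by $x_0$. Trading starts from $\omega$, by Lemma~\ref{lem:ladder}(c). Every owner lies on a cycle $p_t\to b_t\to p_t$ or on the cycle
\begin{equation}\label{eq:ring}
i\to p_n\to p_{n-1}\to\dots\to p_1\to i,
\end{equation}
so nobody is settled. By the choice of reports, every claim in \eqref{eq:ring} is selected, and $i$ receives $x_n$. Nobody else ever claims $x_n$, so she keeps it.

\medskip\noindent\emph{Holder-positional rules.} Start again from the original ladder and keep the owners. Let $b_0$ list every object and have second priority at every object. If DA matches $i$, it matches all $2n$ owners and leaves $b_0$ unmatched, so stability forces the outcome $\omega$. This holds whatever the lower priorities are. For $0<t<n$, choose them as follows.
\begin{itemize}
\item At $z_t$, order $\{p_t,i\}$ so that $f$ selects $p_t$.
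\item At $x_t$, order $\{b_t,p_{t+1}\}$ so that $f$ selects $b_t$. Then insert $i$ so that $f$ selects $i$ from $\{i,b_t,p_{t+1}\}$.
\end{itemize}

Suppose a report gives $x_n$ to $i$. Then DA matches her and trading starts from $\omega$, so she lists $x_0$ as well as $x_n$. Suppose she omits $x_t$ with $0<t<n$. In the first round $p_t$ and $b_t$ claim each other's objects, so both remain. The only other possible claimant of $x_t$ is $p_{t+1}$, and of $z_t$ is $i$. With or without these rivals, the claims of $b_t$ and $p_t$ are selected. So $b_t$ obtains her first choice $x_t$, contrary to Lemma~\ref{lem:ladder}(a).

Finally, let $i$ report $(x_n,\dots,x_1,x_0)$, so that trading starts from $\omega$. We show by induction that, for $0\le t<n$, the only trade in round $t+1$ is a swap between $i$ and $p_{t+1}$. After $t$ such rounds, $i$ holds $x_t$, agents $p_1,\dots,p_t$ hold their first choices, and nobody claims $z_1,\dots,z_t$. So $p_1,\dots,p_t$ and $b_1,\dots,b_t$ lie on no cycle. Every other owner remains, since she lies on $i\to p_n\to\dots\to p_{t+1}\to i$ or on some $p_s\to b_s\to p_s$.

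Among the remaining agents, $x_t$ is claimed only by $p_{t+1}$, and $x_n$ only by $i$. For $t<s<n$, object $z_s$ is claimed only by $p_s$, while $x_s$ is claimed by $i$, $b_s$ and $p_{s+1}$. The selected claims are therefore
\[
p_{t+1}\to i,\qquad i\to p_s\quad(t<s\le n),\qquad p_s\to b_s\quad(t<s<n).
\]
Their only cycle is the stated swap. After $n$ rounds, $i$ holds her first choice $x_n$.
\end{proof}

Each priority order in the last construction was fitted to $f$ separately. The proof therefore applies unchanged when each object has its own position rule.

\subsection{EADA and DA-TTC}\label{sec:eada}

\emph{DA-TTC} applies Top Trading Cycles (TTC) to the copies assigned by DA. Each remaining agent points to the highest-priority holder of her favorite remaining object, cycles are executed and removed, and this is repeated. Nobody ends with an object worse than her endowment, so DA-TTC weakly dominates DA.

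In a run of DA, an agent is an \emph{interrupter} for an object if it holds her while rejecting someone else at one step, and rejects her at a later step. \emph{EADA} finds the last step at which an interrupter is so rejected. For each such rejection at that step it deletes the object from the interrupter's report. It then reruns DA, and repeats until there is no interrupter. EADA weakly dominates DA (Kesten, 2010).

\begin{proposition}[EADA and DA-TTC]\label{prop:eada}
Both mechanisms satisfy $k_{2n}\ge n+1$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Use the original ladder. By Lemma~\ref{lem:ladder}(b), it suffices to show that the report $(x_n,\dots,x_0)$ attains $x_n$. Under DA-TTC, trading starts from $\omega$ and the first round executes \eqref{eq:ring}.

For EADA, let $0\le t<n$ and suppose that the deletions so far are those of $x_s$ from the report of $b_s$ for $s<t$. In step~1 of DA, object $x_s$ holds $b_s$ and rejects $p_{s+1}$ for each $t\le s<n$, and there are no other rejections. In step~2, each $p_s$ with $t<s<n$ moves to $z_s$, and $p_n$ displaces $i$ from $x_n$. A single chain follows. For $s=n-1,\dots,t+1$ in turn, $i$ displaces $b_s$ from $x_s$, then $b_s$ displaces $p_s$ from $z_s$, and then $p_s$ displaces $i$ from $x_s$. Finally $i$ displaces $b_t$ from $x_t$.

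This is the last rejection, since either $t=0$ or $z_t$ is vacant. By step~1, $b_t$ is an interrupter for $x_t$, so EADA next deletes $x_t$ from her report. After $n$ deletions all first choices are distinct, and $i$ receives $x_n$.
\end{proof}

\subsection{Stable Reverse Priority and Reported Rank Welfare mechanisms}

\defhead{Structural Class: Stable Reverse Priority} Each $\varphi(R)$ is stable under $\Gamma(R)$, where $\Gamma(R)$ puts $j$ ahead of $i$ at $c$ whenever both list $c$ and $U_i(c;R_i)\subsetneq U_j(c;R_j)$.

\defhead{Structural Class: Reported Rank Welfare} This class is defined as Fixed Rank Welfare is, but with the reported convention.

\begin{theorem}[Maximal width]\label{thm:max}
The mechanisms in these two classes have maximal width.
\end{theorem}

\begin{proof}
Let $m+1$ agents all report $(a_1,\dots,a_m)$, with unit capacities. Someone is unmatched, so a vacant object would contradict stability in the first class and welfare maximization in the second. Thus every object is assigned.

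In the first class, let $i$ receive $a_m$. If a shorter report also gave her $a_m$, every other agent would be ahead of her there. One of them is unmatched, contradicting stability.

In the second class, let $i$ receive $a_1$. Suppose a report of length $\ell<m$, with $a_1$ in position $r$, also gave her $a_1$. Transferring $a_1$ to an unmatched agent replaces the ranks $r$ and $m+1$ by $1$ and $\ell+1$. The new list rank-dominates the old one and has fewer entries equal to $m+1$, contradicting welfare maximization.
\end{proof}

\section{Classification and the width dichotomy}\label{sec:dich}

Table~\ref{tab} lists the six classes and the named mechanisms and families that P\'apai calls \emph{primary}.

\begin{table}[ht]
\centering\small
\begin{tabular}{lp{7.3cm}l}
\toprule
Structural class & Primary mechanisms and families & Width\\
\midrule
Strategyproof & DA, Serial Dictatorship, TTC and its variants & one\\
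Stable Monotone Priority & Object-Proposing DA, Immediate Acceptance, Preference Rank Partitioned, Taiwan Deduction & one\\
Fixed Rank Welfare & Fixed versions of Rawlsian, Additive Rank Scoring, Rank-Maximal & one\\
\midrule
Positional DA-TC & EADA, DA-TTC & unbounded\\
Stable Reverse Priority & Rank-Equity & maximal\\
Reported Rank Welfare & Reported versions of Rawlsian, Additive Rank Scoring, Rank-Maximal & maximal\\
\bottomrule
\end{tabular}
\caption{The classification of P\'apai (2026)}\label{tab}
\end{table}

\begin{dichotomy}
All members of the classes in Table~\ref{tab}, and all the primary mechanisms, have the width shown. In particular, each has width one or unbounded width.
\end{dichotomy}

\begin{proof}
Proposition~\ref{prop:sp} and Theorems~\ref{thm:smp}--\ref{thm:max} cover the classes, and Proposition~\ref{prop:eada} covers EADA and DA-TTC. It remains to place the other primary mechanisms in their classes.

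DA is strategyproof (Dubins and Freedman, 1981; Roth, 1982a), and Serial Dictatorship is DA with a common priority order. TTC and the variants in question are also strategyproof (Roth, 1982b; P\'apai, 2000; Abdulkadiro\u{g}lu and S\"onmez, 2003; Morrill, 2015; Pycia and \"Unver, 2017; Hakimov and Kesten, 2018).

Each mechanism in the second row selects a matching that is stable when every object sorts the agents who list it by a key, with the other agents last in a fixed order. The keys are:
\begin{itemize}
\item for Object-Proposing DA, priority;
\item for Immediate Acceptance, the object's rank in the report, then priority;
\item for Preference Rank Partitioned mechanisms, the priority class, then the class of the object's rank, then priority, where classes are fixed intervals;
\item for Taiwan Deduction mechanisms, a score less a deduction that weakly increases with the object's rank, then a fixed tie-breaker.
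\end{itemize}
Each key depends on the reports only through the agent's own rank for the object, and weakly improves with that rank. This gives independence and monotonicity. Rank-Equity runs DA with priority for agents who list the object later, so it is a Stable Reverse Priority mechanism.

Finally, the Rank-Maximal criterion maximizes $(N_1,\dots,N_m)$ lexicographically. Additive Rank Scoring minimizes the sum of a strictly increasing function $g$ of the ranks, which amounts to maximizing $\sum_{r=1}^m(g(r+1)-g(r))N_r$. The Rawlsian criterion minimizes the worst rank $r^*$ and then maximizes $N_{r^*-1}$. Each criterion weakly improves when no $N_r$ falls, and strictly improves when $N_m$ also rises. All three are therefore admissible.
\end{proof}

\section{Conclusion}\label{sec:conc}

The hard case of the dichotomy comes down to a market with only one route to the target, where omitting any object along the route lets another agent take it for good. Lemma~\ref{lem:ladder}(b) applies to every mechanism that weakly dominates DA, but our proofs that the target is attainable use the trading rule. We therefore do not settle P\'apai's question of whether every Pareto-efficient improvement over DA has unbounded width.

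\appendix
\section{Exactness of the bound for DA-TTC}

Given a stable matching $\mu$, consider each object that some agent prefers to her assignment. Draw an arrow from it to the assignment, possibly $\emptyset$, of the highest-priority such agent. Cycles of arrows are the stable improvement cycles of Erdil and Ergin (2008). With strict priorities, their result says that $\mu$ is the DA matching if and only if there is no such cycle.

\begin{proposition}[Exact width]
DA-TTC satisfies $k_{2n}=n+1$ for all $n\ge1$.
\end{proposition}

\begin{proof}
Only the upper bound remains. In any market with $2n$ objects, let $i$ obtain $c$ at $R$, let $\mu$ be the DA matching, and let $w=\mu_i$. If $c=w$, the report $(c)$ suffices, by Proposition~\ref{prop:sp} applied to DA.

Otherwise, for $A\subseteq U_i(w;R_i)\setminus\{c\}$, let $i$ list $c$, then the objects of $A$, then $w$. The matching $\mu$ remains stable. For the largest $A$ the arrows are those at $R$, so they have no cycle. Choose a minimal $A$ for which they have no cycle.

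Deleting $g\in A$ can change only the arrow leaving $g$, and it creates a cycle. Hence, before the deletion, $g$ points to $w$ and some object $g'$ points to $g$. The objects $w$, $g$ and $g'$, for $g\in A$, are all distinct, because each object has at most one outgoing arrow and there is no cycle. Thus $2|A|+1\le2n$, and the report has length $|A|+2\le n+1$.

This report yields the same endowments $\mu$ and ranks $c$ first. With endowments fixed, the trading stage is TTC in a housing market where copies of an object are ranked by their holders' priority, and it is strategyproof (Roth, 1982b). Since the old ranking obtains a copy of $c$, so does the new one.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003). School choice: A mechanism design approach. \emph{American Economic Review} 93, 729--747.
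\item Dubins, L., and D. Freedman (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 485--494.
\item Dur, U., A. Gitmez, and \"O. Y{\i}lmaz (2019). School choice under partial fairness. \emph{Theoretical Economics} 14, 1309--1346.
\item Erdil, A., and H. Ergin (2008). What's the matter with tie-breaking? Improving efficiency in school choice. \emph{American Economic Review} 98, 669--689.
\item Gale, D., and L. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\item Hakimov, R., and O. Kesten (2018). The equitable top trading cycles mechanism for school choice. \emph{International Economic Review} 59, 2219--2258.
\item Kesten, O. (2010). School choice with consent. \emph{Quarterly Journal of Economics} 125, 1297--1348.
\item Morrill, T. (2015). Two simple variations of top trading cycles. \emph{Economic Theory} 60, 123--140.
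\item Ortega, J., G. Ziegler, R. P. Arribillaga, and G. Zhao (2025). What Pareto-efficiency adjustments cannot fix. arXiv:2506.11660.
\item P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \emph{Econometrica} 68, 1403--1433.
\item P\'apai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.
\item Pycia, M., and M. U. \"Unver (2017). Incentive compatible allocation and exchange of discrete resources. \emph{Theoretical Economics} 12, 287--329.
\item Roth, A. (1982a). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7, 617--628.
\item Roth, A. (1982b). Incentive compatibility in a market with indivisible goods. \emph{Economics Letters} 9, 127--132.
\item Roth, A. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. \emph{Econometrica} 54, 425--427.
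\item Tang, Q., and J. Yu (2014). A new perspective on Kesten's school choice with consent idea. \emph{Journal of Economic Theory} 154, 543--561.
\end{list}

\end{document}
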